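\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\legendre}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{A Short Proof of the Asymptotic Formula for\\ Squares Represented by Nonsingular Cubic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Grimmelt and Sawin's asymptotic formula for the square values of a nonsingular cubic form in at least six variables, and obtain the relative error $O(1/\log X)$. Squares are detected by the functional equation of a quadratic Dirichlet series, and the saving needed in six variables then comes from the orthogonality of additive characters. Deligne's classical bound is the only deep estimate for exponential sums that is used.
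\end{abstract}

\section{Introduction}
Fix a nonsingular cubic form $C$ with integer coefficients in $n\geq 6$ variables. This paper concerns the integer solutions of
\begin{align}\label{goal}
C(x_1,\ldots,x_n)=y^2.
\end{align}
Let $\Upsilon(X)$ be the smoothly weighted count of solutions with $x_i\ll X$ and $y\ll X^{3/2}$ that was studied by Grimmelt and Sawin \cite{gs}. We recall its definition in \eqref{Updef}.

\begin{thm}\label{main}
For $n\geq 6$ and $X\geq 2$ we have
$$\Upsilon(X)=X^{n-\frac32}\Bigl(\mathcal J\mathfrak S+O\bigl((\log X)^{-1}\bigr)\Bigr).$$
The singular integral $\mathcal J$ and the singular series $\mathfrak S$ are both positive. If $n\geq 7$, then $(\log X)^{-1}$ can be replaced by $X^{-\delta}$ for some $\delta>0$.
\end{thm}

This contains \cite[Theorem 1.1]{gs}, where the error is $O((\log X)^{-\delta})$ for some $\delta>0$ and $\mathfrak S>0$ is stated under a local solubility hypothesis. The explicit solutions of \eqref{goal} pointed out in that paper make the hypothesis automatic.

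The problem is a relative of the equation $C(\bm x)=0$, which Heath-Brown \cite{hb10} treated for nonsingular forms in ten variables and Hooley \cite{h9,h93} in nine. Six variables in \eqref{goal} correspond to nine there: even with square-root cancellation in every complete sum, the error is as large as the main term. Hooley won a small power of a logarithm from a theorem of Katz \cite{katz} on the mean absolute value of these sums. Grimmelt and Sawin carry his argument over to \eqref{goal}. For this they compute an invariant of a perverse sheaf, and they use two further theorems of Katz \cite{katzmix,katzbhb} and the stratification of Fouvry and Katz \cite{fk}. Recently Diao and Wurzinger \cite{dw} treated much more general equations $F(\bm x)=g(y)$. For \eqref{goal} their asymptotic formula needs $n\geq 10$.

Our proof departs from \cite{gs} in two places. The first is the starting identity. In subsection \ref{secdelta} we detect the condition that $C(\bm x)$ is a square by the pole of a Dirichlet series of Zagier \cite{zag}. Poisson summation then leads to the sums
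\begin{align}\label{Tdef}
T_q(\bm m)=q^{-\frac n2-1}\sums_{a(q)}\ \sum_{\bm x,y\,(q)}e_q\bigl(a(C(\bm x)-y^2)+\bm m.\bm x\bigr),\qquad \bm m\in\Z^n.
\end{align}
There is no frequency dual to $y$. This removes one family of exponential sums altogether, and it makes $T_q(\bm m)$ multiplicative in odd $q$ up to a sign that does not depend on $\bm m$.

The second is the source of the logarithm. We write $q=q_1q_2$, where $q_1$ is small and is built from the smallest primes of $q$. The functions $\bm m\mapsto T_{q_1}(\bm m)$ are trigonometric polynomials whose frequencies have denominator $q_1$, so they are nearly orthogonal (subsection \ref{secorth}). This saves $q_1^{1/4}$, which is a power of $X$ unless $q_2$ is free of small primes. Such $q_2$ have density $O(1/\log X)$. No information on the mean of $|T_p|$ is required.

The remaining terms are bounded in absolute value with a power saving. In subsection \ref{secprime} we reduce $T_p(\bm m)$ to Deligne's bound. In subsection \ref{seccube} we prove one estimate for cube-full moduli, and in section \ref{secadd} a covering lemma lets it serve on the dual variety as well. Section \ref{secproof} assembles the proof. We use none of \cite{katz,katzmix,katzbhb,fk}, and we import no estimate from \cite{gs,hb10,h9,h93}.

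Several ideas are borrowed. Lemma \ref{delta} is modelled on the delta symbol of Duke, Friedlander and Iwaniec \cite{dfi} and Heath-Brown \cite{hbdelta}. Altu\u{g} \cite{alt} combined an approximate functional equation for Zagier's series with Poisson summation in work on the trace formula. The factorisation of $q$ goes back to Erd\H{o}s \cite{erd}, and saving a logarithm through bilinear structure is familiar from sums of multiplicative functions \cite{mv77}. Wang \cite{wang} brought a conjectural large sieve in the dual variables, for much longer moduli, into the delta method. Lemmas \ref{hess} and \ref{box} are essentially due to Heath-Brown \cite{hb10}, see also \cite{bhb}, and we include short proofs. Smooth rational points of the dual variety were exploited by Hooley \cite[Lemma 2]{h9}, see also \cite{bbgw}, and the argument for \eqref{zeros} is Fujiwara's \cite{fuj}. The auxiliary cubic in Lemma \ref{prime} is known in geometry, see \cite{lpz}.

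\begin{rmk}
By a partition of unity, the asymptotic formula holds for the last sum in \eqref{Updef} with any smooth compactly supported $w$ on whose support the Hessian of $C$ does not vanish.
\end{rmk}

\begin{rmk}
The argument finds no cancellation among prime moduli. This is why it gives no power saving for $n=6$.
\end{rmk}

\section{Preparation}\label{secprep}
Bold letters denote vectors with $n$ coordinates, and $|\cdot|$ is the maximum norm. We put $e(t)=e^{2\pi it}$, $e_q(t)=e(t/q)$ and $N=X^{3/2}$, and we may assume that $X$ is large. The numbers $\epsilon>0$ and $A>0$ are arbitrarily small and arbitrarily large, and may change from line to line. Implied constants may depend on them, on $C$ and on the weight. We fix a Schwartz function $\phi\geq0$ with $\phi\geq 1$ on $[-1,1]^n$ and with $\hat\phi$ supported in $[-1,1]^n$. Recall that there are $O(Y^{1/2})$ square-full and $O(Y^{1/3})$ cube-full numbers up to $Y$.

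Let $\bm M(\bm x)$ be the Hessian matrix of $C$. Let $\bm a\in\R^n$ be a zero of $C$ such that $\det\bm M(\bm u)\neq0$ whenever $|\bm u-\bm a|\leq1$. The point chosen in \cite{gs}, a large multiple of a real zero with nonzero Hessian, has this property. Put $\gamma_0(t)=e^{-2/(1-t)}$ for $t<1$ and $\gamma_0(t)=0$ for $t\geq1$, and let $\gamma(t)=\gamma_0(t^2)$. The counting function of \cite{gs} is
\begin{align}\label{Updef}
\Upsilon(X)=\sum_{C(\bm x)=y^2}\gamma\Bigl(\frac yN\Bigr)\prod_{i=1}^n\gamma\Bigl(\frac{x_i}X-a_i\Bigr)
=\sum_{\bm x\in\Z^n}w\Bigl(\frac{\bm x}X\Bigr)\#\{y\in\Z:y^2=C(\bm x)\},
\end{align}
where $w(\bm u)=\gamma_0(C(\bm u))\prod_i\gamma(u_i-a_i)$ is smooth and nonnegative.

By the Nullstellensatz there is a positive multiple $D$ of $6$ such that $D$ times a power of each $x_i$ lies in the ideal of $\Z[\bm x]$ generated by the partial derivatives of $C$. Hence $C$ is nonsingular modulo every $p\nmid D$, and for primitive $\bm x\in\Z^n$ the greatest common divisor of the entries of $\nabla C(\bm x)$ divides $D$.

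The image of the projective hypersurface $C=0$ under the finite morphism $\nabla C$ is its dual variety. It is defined by an absolutely irreducible form $F$ with rational coefficients. We scale $F$ so that its coefficients are integers divisible by $D$ and so that $C$ divides $F(\nabla C)$ in $\Z[\bm x]$. Then
\begin{align}\label{dual}
p\nmid F(\bm m)\ \Longrightarrow\ p\nmid D,\text{ and } C(\bm x)=0,\ \nabla C(\bm x)=\lambda\bm m,\ \lambda\neq0\text{ is insoluble over }\overline{\mathbb F}_p.
\end{align}

Apart from the properties of Zagier's series stated in subsection \ref{secdelta}, we quote four results.
\begin{itemize}
\item[(Q1)] \emph{Deligne's bound} \cite[Th\'eor\`eme 8.4]{del}. If $p>3$ and $G$ is a cubic polynomial in $j$ variables over $\mathbb F_p$ with nonsingular leading form, then $|\sum_{\bm x}e_p(G(\bm x))|\leq 2^jp^{j/2}$. Consequently a nonsingular cubic form has $p^{j-1}+O(p^{j/2})$ zeros in $\mathbb F_p^j$.
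\item[(Q2)] \emph{Biduality} \cite[Chapter 1, Theorem 1.1]{gkz}. If $\bm x\neq\bm 0$ is a complex zero of $C$ and $\bm m=\nabla C(\bm x)$ satisfies $\nabla F(\bm m)\neq\bm0$, then $\bm x$ is proportional to $\nabla F(\bm m)$.
\item[(Q3)] \emph{Tubes around algebraic sets} \cite{won}. Let $V\subset\R^n$ be a fixed algebraic set of dimension at most $j$, and let $1\leq L\leq R$. The $L$-neighbourhood of $V\cap[-R,R]^n$ has volume $O(L^{n-j}R^j)$. Hence $V\cap[-R,R]^n$ is covered by $O((R/L)^j)$ cubes of side $L$ and contains $O(R^j)$ integer points.
\item[(Q4)] \emph{The upper bound sieve} \cite[Chapter 3]{mv}. For $2\leq Z\leq Y$, the number of positive integers up to $Y$ with no prime factor $p\leq Z$ is $O(Y/\log Z)$.
\end{itemize}

We need two counting lemmas. The first concerns
$$\nu(\bm h,c)=\#\{\bm v\,(c):\bm M(\bm h)\bm v\equiv\bm0\ (c)\}.$$

\begin{lem}\label{hess}
For squarefree $f$ and for every positive integer $c$ we have
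$$\sum_{\bm u(f)}\nu(\bm u,f)\ll f^{n+\epsilon},\qquad \sum_{|\bm h|\leq c^{1/3}}\nu(\bm h,c)^{\frac12}\ll c^{\frac n2}.$$
\end{lem}
\begin{proof}
Since $\bm M(\bm u)\bm u=2\nabla C(\bm u)$, the cone $\{(\bm u,\bm v):\bm M(\bm u)\bm v=\bm0\}$ meets the diagonal only at the origin. So it has dimension at most $n$, over $\mathbb C$ and modulo every $p\nmid D$. By B\'ezout's theorem it has $O(p^n)$ points modulo $p$, which gives the first estimate.

The dimension bound also shows that the locus where $\bm M(\bm h)$ has rank at most $j$ has dimension at most $j$. By (Q3) there are $O(c^{j/3})$ vectors $\bm h$ of rank $j$ in the second sum. For each of them choose a nonzero $j\times j$ minor $\Delta\ll c^{j/3}$. Once the other $n-j$ coordinates of $\bm v$ are fixed, at most $|\Delta|$ choices remain. Thus $\nu(\bm h,c)\ll c^{n-2j/3}$, and each rank contributes $O(c^{n/2})$.
\end{proof}

The second says that the integer points of the dual variety fit into few cubes.

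\begin{lem}\label{cover}
Let $1\leq L\leq R$. The set of $\bm m\in\Z^n$ with $|\bm m|\leq R$ and $F(\bm m)=0$ can be covered by $O(L^{2-n}R^{n-\frac32-\frac1{4n}})$ cubes of side $L$.
\end{lem}
\begin{proof}
By (Q3), $O((R/L)^{n-1})$ cubes suffice, which proves the lemma if $L\geq R^{\frac12+\frac1{4n}}$. The points with $\nabla F(\bm m)=\bm0$ lie in dimension at most $n-2$, so they need only $O((R/L)^{n-2})$ cubes. We show that there are $O(R^{\frac n2-\frac34})$ other points. One cube for each is then acceptable, since $L^{n-2}R^{\frac n2-\frac34}\leq R^{n-\frac32-\frac1{2n}}$ when $L<R^{\frac12+\frac1{4n}}$.

For $B\geq1$ choose a prime $p\nmid D$ with $B^{3/2}\leq p\ll B^{3/2}$. Poisson summation and (Q1) give
\begin{align}\label{zeros}
\#\{|\bm x|\leq B:C(\bm x)=0\}&\leq\frac1p\sum_{a(p)}\sum_{\bm x}\phi\Bigl(\frac{\bm x}B\Bigr)e_p(aC(\bm x))\nonumber\\
&\ll\frac{B^n}p+\frac{B^n}{p^n}\sum_{|\bm h|\leq p/B}p^{\frac n2}\ll B^{n-\frac32}+B^{\frac{3n}4}\ll B^{n-\frac32}.
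\end{align}
Suppose that $\bm m\in\Z^n$, $F(\bm m)=0$ and $\nabla F(\bm m)\neq\bm0$. Let $\bm x$ be a primitive integer vector proportional to $\nabla F(\bm m)$. By (Q2) we have $C(\bm x)=0$ and $\bm m$ is proportional to $\nabla C(\bm x)$, so $D\bm m=t\nabla C(\bm x)$ with an integer $t\neq0$. As $|\nabla C(\bm x)|\gg|\bm x|^2$, the condition $|\bm m|\leq R$ forces $|\bm x|\ll(R/|t|)^{1/2}$. By \eqref{zeros} the number of such $\bm m$ is $\ll\sum_{t\geq1}(R/t)^{\frac n2-\frac34}\ll R^{\frac n2-\frac34}$.
\end{proof}

\subsection{A Delta-Method for Squares}\label{secdelta}
For $k\in\Z$ put
$$g_q(k)=\frac1q\sums_{a(q)}\ \sum_{y(q)}e_q(a(k-y^2)),\qquad \kappa_q(k)=\#\{y\,(q):y^2\equiv k\ (q)\}.$$
Then $\kappa_q=\sum_{d|q}g_d$. Hence $g_q(k)$ is multiplicative in $q$, with $g_2(k)=0$ and $g_p(k)=\legendre kp$ for odd $p$. The bound for quadratic Gauss sums gives $|g_q(k)|\leq\sqrt{2q}$. For $\Re s>3/2$ define
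$$\mathcal L_k(s)=\zeta(2s)\sum_{q\geq1}\frac{g_q(k)}{q^s}=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\geq1}\frac{\kappa_q(k)}{q^s}.$$
This is Zagier's series for the discriminant $4k$. The following facts are in \cite[Proposition 3]{zag}, see also \cite[section 2]{sy}. We have $\mathcal L_0(s)=\zeta(2s-1)$. For $k\neq0$ write $4k=k_0f^2$, where $k_0$ is $1$ or a fundamental discriminant and has character $\chi$. Then
\begin{align}
\mathcal L_k(s)&=L(s,\chi)\sum_{d|f}\mu(d)\chi(d)d^{-s}\sigma_{1-2s}(f/d),\label{zag1}\\
\mathcal L_k(s)&=|4k|^{\frac12-s}\,\Xi_{\mathfrak a}(s)\,\mathcal L_k(1-s),\qquad
\Xi_{\mathfrak a}(s)=\pi^{s-\frac12}\frac{\Gamma(\frac{1-s+\mathfrak a}2)}{\Gamma(\frac{s+\mathfrak a}2)}.\label{zag2}
\end{align}
Here $\sigma_s(j)=\sum_{d|j}d^s$, and $\mathfrak a$ is $0$ for $k>0$ and $1$ for $k<0$. If $k_0=1$, the sum in \eqref{zag1} equals $1$ at $s=1$. So for every $k$ the function $\mathcal L_k$ is holomorphic apart from at most a simple pole at $s=1$, where its residue is $\frac12\#\{y\in\Z:y^2=k\}$. It has polynomial growth in vertical strips.

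Write $t_+^{-1/2}$ for the function that equals $t^{-1/2}$ when $t>0$ and vanishes otherwise.

\begin{lem}\label{delta}
There is a function $h(\rho,t)=\beta(\rho)+\rho^{-1/2}\psi(t/\rho)$, defined for $\rho>0$ and $t\in\R$, such that
$$\#\{y\in\Z:y^2=k\}=\frac1N\sum_{q\geq1}g_q(k)\,h\Bigl(\frac qN,\frac k{N^2}\Bigr)+O(N^{-A})$$
uniformly in $k\in\Z$. Here $\beta(\rho)\ll\min(\rho,\rho^{-1})^A$, the function $\psi$ is smooth on $\R$, and for each $j\geq0$
$$\psi^{(j)}(t)\ll_j|t|^A\quad(|t|\leq1),\qquad \frac{d^j}{dt^j}\bigl(\psi(t)-t_+^{-1/2}\bigr)\ll_j|t|^{-A}\quad(|t|\geq1).$$
\end{lem}
\begin{proof}
Let $\Omega(s)=(2s-1)e^{(s-1)^2}$, so that $\Omega(1)=1$ and $\Omega(\frac12)=0$. By the residue theorem,
$$\#\{y\in\Z:y^2=k\}=\frac1{\pi iN}\Bigl(\int_{(2)}-\int_{(-1)}\Bigr)\Omega(s)N^s\mathcal L_k(s)\,ds.$$
For $k\neq0$ apply \eqref{zag2} in the second integral and expand both Dirichlet series. This gives the identity, without error term, for
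$$\beta(\rho)=\frac1{\pi i}\int_{(2)}\Omega(s)\zeta(2s)\rho^{-s}ds,\qquad
\psi(t)=-\frac1{\pi i}\int_{(-1)}\Omega(s)\zeta(2-2s)\Xi_{\mathfrak a}(s)|4t|^{\frac12-s}ds,$$
where $\mathfrak a$ is now determined by the sign of $t$. Put $\psi(0)=0$. For $k=0$ we move the line $\Re s=-1$ far to the left, and it contributes $O(N^{-A})$.

The integrand of $\beta$ is entire, so its contour may be moved in either direction. In the integrand of $\psi$, the pole of $\zeta(2-2s)$ is cancelled by $\Omega$. The poles of $\Xi_{\mathfrak a}$ among $s=2,3,\ldots$ are cancelled by the trivial zeros of $\zeta(2-2s)$. Only the pole at $s=1$ remains, and only for $t>0$. Its residue is $\zeta(0)\cdot(-2)\cdot(4t)^{-1/2}=\frac12t^{-1/2}$. The bounds for $\psi$ follow on differentiating under the integral and moving the contour to the left if $|t|\leq1$ and to the right if $|t|\geq1$. In particular $\psi$ is smooth at $0$.
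\end{proof}

Insert Lemma \ref{delta} into \eqref{Updef} and apply Poisson summation to $\bm x$ in each residue class modulo $q$. Since $C(\bm x)/N^2=C(\bm x/X)$, we obtain
\begin{align}\label{poisson}
\Upsilon(X)=X^{n-\frac32}\sum_{q\geq1}\sum_{\bm m\in\Z^n}T_q(\bm m)K_q(\bm m)+O(1).
\end{align}
Here
\begin{align}\label{Tg}
T_q(\bm m)=q^{-\frac n2}\sum_{\bm x(q)}g_q(C(\bm x))e_q(\bm m.\bm x)
\end{align}
is the sum \eqref{Tdef}, and
\begin{align}\label{Kdef}
K_q(\bm m)=q^{-\frac n2}I_{q/N}\Bigl(\frac{X\bm m}q\Bigr),\qquad I_\rho(\bm\xi)=\int_{\R^n}w(\bm u)h(\rho,C(\bm u))e(-\bm\xi.\bm u)\,d\bm u.
\end{align}
The next lemma shows that \eqref{poisson} converges absolutely.

\subsection{Estimates for the Integral}
The singular integral, that is the weighted real density of solutions of \eqref{goal}, is
$$\mathcal J=\int_{C(\bm u)>0}w(\bm u)C(\bm u)^{-\frac12}d\bm u.$$
It converges because $\nabla C\neq\bm0$ on the support of $w$. It is positive because $w(\bm a)>0$ and $C$ changes sign at $\bm a$.

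\begin{lem}\label{integral}
We have
$$K_q(\bm m)\ll q^{-\frac12}(q+X|\bm m|)^{-\frac{n-1}2}\Bigl(1+\frac{q+X|\bm m|}N\Bigr)^{-A},\qquad I_\rho(\bm0)=\mathcal J+O\bigl(\min(1,\rho^{\frac12})\bigr).$$
\end{lem}
\begin{proof}
The first claim follows from
\begin{align}\label{Ibound}
I_\rho(\bm\xi)\ll(1+|\bm\xi|)^{-\frac{n-1}2}(1+\rho+\rho|\bm\xi|)^{-A}.
\end{align}
If $\rho\geq1$, then $h(\rho,C(\bm u))$ and all its derivatives in $\bm u$ are $O(\rho^{-A})$ on the support of $w$. Integration by parts gives \eqref{Ibound}, and the second claim follows as well.

Now let $\rho<1$, and consider $E(\theta,\bm\xi)=\int w(\bm u)e(\theta C(\bm u)-\bm\xi.\bm u)\,d\bm u$. For a small constant $c>0$, integration by parts gives $E\ll(1+|\bm\xi|)^{-A}$ when $|\theta|\leq c|\bm\xi|$. In general, write $|E|^2$ as an integral over the pairs $\bm u\pm\bm v/2$. The gradient of the phase in $\bm u$ is $\theta\bm M(\bm u)\bm v$. This has size $\gg|\theta||\bm v|$, since $|\bm u-\bm a|\leq1$, and the higher derivatives are $O(|\theta||\bm v|)$. Integrating by parts in $\bm u$ we find
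$$|E(\theta,\bm\xi)|^2\ll\int_{|\bm v|\leq2}(1+|\theta||\bm v|)^{-n-1}d\bm v\ll(1+|\theta|)^{-n}.$$

By Lemma \ref{delta} and a dyadic partition of unity, $\psi(t)=\sum_{j\geq0}2^{-j/2}\psi_j(2^{-j}t)$, where the $\psi_j$ are supported in $[-2,2]$ and each derivative is bounded uniformly in $j$. Hence $\psi(t)=\int\Psi(\theta)e(\theta t)\,d\theta$ with
$$\Psi(\theta)=\sum_{j\geq0}2^{j/2}\hat\psi_j(2^j\theta)\ll|\theta|^{-\frac12}(1+|\theta|)^{-A}.$$
It follows that
$$I_\rho(\bm\xi)\ll|E(0,\bm\xi)|+\int_\R|\theta|^{-\frac12}(1+\rho|\theta|)^{-A}|E(\theta,\bm\xi)|\,d\theta.$$
Using the first bound for $E$ when $|\theta|\leq c|\bm\xi|$ and the second otherwise gives \eqref{Ibound}.

Finally, the image of the measure $w(\bm u)\,d\bm u$ under $C$ has a bounded density. Therefore
$$I_\rho(\bm0)-\mathcal J\ll|\beta(\rho)|+\rho^{-\frac12}\int_\R\bigl|\psi(t/\rho)-(t/\rho)_+^{-1/2}\bigr|\,dt\ll\rho^{\frac12}.$$
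\end{proof}

\section{Exponential Sums}

\subsection{Multiplicativity, Primes, and Prime Powers}\label{secprime}
For coprime $q_1,q_2$ the Chinese remainder theorem gives
\begin{align}\label{crt}
T_{q_1q_2}(\bm m)=T_{q_1}(\overline{q_2}\bm m)\,T_{q_2}(\overline{q_1}\bm m),
\end{align}
where each inverse is taken to the modulus of the sum in which it occurs. For odd $q$ and $(u,q)=1$, the evaluation of the Gauss sum shows that $g_q(uk)=\legendre uq g_q(k)$. Substituting $\bm x\mapsto\overline u\bm x$ in \eqref{Tg}, we get
\begin{align}\label{sign}
T_q(u\bm m)=\legendre uq T_q(\bm m)\qquad(q\text{ odd}).
\end{align}

For upper bounds we use
$$T_q^*(\bm m)=\max_{(u,q)=1}|T_q(u\bm m)|,\qquad S(a,q;\bm m)=\sum_{\bm x(q)}e_q(aC(\bm x)+\bm m.\bm x).$$
By \eqref{crt} we have $T^*_{q_1q_2}\leq T^*_{q_1}T^*_{q_2}$ for coprime moduli. Since $S(a,q;u\bm m)=S(a\overline u^3,q;\bm m)$, bounding the sum over $y$ in \eqref{Tdef} gives
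\begin{align}\label{TS}
T_q^*(\bm m)\leq\sqrt2\,q^{-\frac{n+1}2}\sums_{a(q)}|S(a,q;\bm m)|\leq\sqrt2\,q^{\frac{n+1}2}.
\end{align}

Write a square-full number as $l=c^2f$ with $f$ squarefree, so that $f|c$. We claim that for $(a,l)=1$
\begin{align}\label{stat}
|S(a,l;\bm m)|\leq l^{\frac n2}\sum_{\substack{\bm u(c)\\ a\nabla C(\bm u)+\bm m\equiv\bm0\,(c)}}\nu(\bm u,f)^{\frac12}.
\end{align}
Indeed, put $\bm x=\bm u+c\bm v$. As $l|c^3$, the sum over $\bm v$ is, up to a factor of modulus one,
$$\sum_{\bm v(cf)}e_{cf}\bigl((a\nabla C(\bm u)+\bm m).\bm v\bigr)\,e_f\bigl(a\bm u.\nabla C(\bm v)\bigr).$$
Shifting $\bm v$ by multiples of $f$ shows that it vanishes unless $c$ divides $a\nabla C(\bm u)+\bm m$. In that case it is $c^n$ times a Gauss sum modulo $f$ with Hessian $a\bm M(\bm u)$. On squaring, this Gauss sum is seen to have modulus at most $f^{n/2}\nu(\bm u,f)^{1/2}$, and \eqref{stat} follows.

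\begin{lem}\label{prime}
There is a constant $A_1\geq1$ with the following properties.
\begin{itemize}
\item[(i)] For all $p$ and $\bm m$ we have $T_p^*(\bm m)\leq A_1p^{1/2}$ and $T^*_{p^2}(\bm m)\leq A_1p$.
\item[(ii)] If $p\nmid F(\bm m)$, then $T_p^*(\bm m)\leq A_1$ and $T^*_{p^j}(\bm m)=0$ for all $j\geq2$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume that $p\nmid D$. For $p\nmid a$, (Q1) gives $S(a,p;\bm m)\ll p^{n/2}$. The system $a\nabla C(\bm u)+\bm m=\bm0$ has no solution at infinity, so by B\'ezout's theorem it has at most $2^n$ solutions modulo $p$. Thus \eqref{stat} gives $S(a,p^2;\bm m)\ll p^n$, and (i) follows from \eqref{TS}.

The hypothesis of (ii) is unchanged when $\bm m$ is multiplied by a unit, so it is enough to bound $T_{p^j}(\bm m)$. Let $j\geq2$. By Hensel's lemma $g_{p^j}(k)=\kappa_{p^j}(k)-\kappa_{p^{j-1}}(k)$ vanishes for $p\nmid k$, so we may restrict \eqref{Tdef} to $p|C(\bm x)$. Shifting $\bm x$ by multiples of $p^{j-1}$ then leaves only the $\bm x$ with $a\nabla C(\bm x)\equiv-\bm m\ (p)$. By \eqref{dual} there are none.

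For $j=1$ put $\Sigma_c=\sum_{\bm m.\bm x=c}\legendre{C(\bm x)}p$, where $\bm x$ runs over $\mathbb F_p^n$. Scaling $\bm x$ shows that $\Sigma_c=\legendre cp\Sigma_1$ for all $c$, including $c=0$. Hence $|T_p(\bm m)|=p^{-\frac{n-1}2}|\Sigma_1|$. Consider the cubic form
$$C(\bm x)-y^2\,\bm m.\bm x$$
in $n+1$ variables. At a singular point we would have $\nabla C(\bm x)=y^2\bm m$ and $y\,\bm m.\bm x=0$. If $y=0$, this forces $\bm x=\bm0$. If $y\neq0$, then $3C(\bm x)=\bm x.\nabla C(\bm x)=0$, contrary to \eqref{dual}. So the form is nonsingular. By \eqref{dual}, so is the restriction of $C$ to the hyperplane $\bm m.\bm x=0$. Let $N_1$ and $N_0$ be the numbers of zeros of these two forms. Counting $y$ for each $\bm x$ gives
$$N_1=p^n-p^{n-1}+(p-1)\Sigma_1+pN_0.$$
By (Q1) we have $N_1=p^n+O(p^{\frac{n+1}2})$ and $N_0=p^{n-2}+O(p^{\frac{n-1}2})$. Therefore $\Sigma_1\ll p^{\frac{n-1}2}$.
\end{proof}

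Let $b(q,\bm m)$ be the largest divisor of $q$ all of whose prime factors divide $F(\bm m)$. In particular $b(q,\bm m)=q$ if $F(\bm m)=0$. Lemma \ref{prime} gives
\begin{align}\label{cubefree}
T_r^*(\bm m)\ll r^\epsilon\,b(r,\bm m)^{\frac12}\qquad(r\text{ cube-free}).
\end{align}

\subsection{An Average for Cube-Full Moduli}\label{seccube}

\begin{lem}\label{box}
Let $l$ be cube-full, and let $\mathcal B$ be a cube of side $L\geq l^{1/3}$ with any centre $\bm m_0$. Then
$$\sum_{\bm m\in\mathcal B}T_l^*(\bm m)\ll l^{\frac12+\epsilon}L^n.$$
\end{lem}
\begin{proof}
Write $l=c^2f$ as above and fix $a$ coprime to $l$. Insert the majorant $\phi((\bm m-\bm m_0)/L)$, use \eqref{stat}, and apply Poisson summation to $\bm m$ in its class modulo $c$. This gives
$$\sum_{\bm m\in\mathcal B}|S(a,l;\bm m)|\ll l^{\frac n2}\Bigl(\frac Lc\Bigr)^n\sum_{|\bm h|\leq c/L}\Bigl|\sum_{\bm u(c)}\nu(\bm u,f)^{\frac12}e_c(a\bm h.\nabla C(\bm u))\Bigr|.$$
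Sort $\bm u$ into classes modulo $f$. By Cauchy's inequality and Lemma \ref{hess}, the square of the inner sum is
$$\ll f^{n+\epsilon}\sum_{\bm v(c/f)}\sum_{\bm u(c)}e_c\bigl(a\bm h.(\nabla C(\bm u+f\bm v)-\nabla C(\bm u))\bigr)\leq f^{n+\epsilon}c^n\nu(\bm h,c/f),$$
because the phase is linear in $\bm u$ with coefficient vector $af\bm M(\bm h)\bm v$. Since $c/L\leq(c/f)^{1/3}$, the second part of Lemma \ref{hess} yields
$$\sum_{\bm m\in\mathcal B}|S(a,l;\bm m)|\ll l^{\frac n2+\epsilon}\Bigl(\frac Lc\Bigr)^n(fc)^{\frac n2}\Bigl(\frac cf\Bigr)^{\frac n2}=l^{\frac n2+\epsilon}L^n.$$
Now sum over $a$ and use \eqref{TS}.
\end{proof}

\subsection{An Average over the Modulus}\label{secorth}
The next lemma supplies the saving for $n=6$. It uses no property of $C$.

\begin{lem}\label{orth}
Let $P\geq1$. For each $d\leq P$ let $u_d$ be coprime to $d$, and let $W_d$ be a Schwartz function on $\R^n$ whose Fourier transform is supported in $|\bm\xi|\leq1/(3P^2)$. Then
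$$\sum_{\bm m\in\Z^n}\Bigl|\sum_{d\leq P}T_d(u_d\bm m)W_d(\bm m)\Bigr|^2\ll P^{\frac32}\max_{d\leq P}\sum_{\bm m\in\Z^n}|W_d(\bm m)|^2.$$
\end{lem}
\begin{proof}
Let $G_d=\max_k|g_d(k)|$. By \eqref{Tg}, $T_d(u_d\bm m)$ is a combination of the characters $e(\bm m.\bm x/d)$, for $\bm x$ modulo $d$, with coefficients of modulus at most $d^{-n/2}G_d$. Expanding the square leads to the sums
$$\sum_{\bm m}W_d(\bm m)\overline{W_{d'}(\bm m)}\,e(\bm m.\bm\alpha),\qquad\bm\alpha=\frac{\bm x}d-\frac{\bm x'}{d'}.$$
If $\bm\alpha\notin\Z^n$, its distance from $\Z^n$ is at least $P^{-2}$, and the sum vanishes by Poisson summation. There are $(d,d')^n$ pairs $\bm x,\bm x'$ with $\bm\alpha\in\Z^n$, and for these the sum is bounded by the maximum in the statement. The factor in front of that maximum is therefore at most
$$\sum_{d,d'\leq P}G_dG_{d'}\frac{(d,d')^n}{(dd')^{n/2}}\leq\sum_{d\leq P}G_d^2\sum_{d'\geq1}\frac{(d,d')^n}{(dd')^{n/2}}\leq\zeta(n/2)^2\sum_{d\leq P}G_d^2.$$
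For the last step write $d/d'$ in lowest terms. Since $G_p\leq1$, we have $G_d^2\leq2l$, where $l$ is the square-full part of $d$. Each square-full $l\leq P$ belongs to at most $P/l$ values of $d$, so $\sum_{d\leq P}G_d^2\ll P^{3/2}$.
\end{proof}

\section{Auxiliary Results}\label{secadd}
We put the estimates of the last section into the form in which they are applied. The first lemma handles the dual variety and the moduli that have much in common with $F(\bm m)$.

\begin{lem}\label{absolute}
For $R\geq1$ we have
\begin{align}
\sum_{q\leq R^3}\ \sum_{\substack{|\bm m|\leq R\\F(\bm m)=0}}q^{-\frac12}T_q^*(\bm m)&\ll R^{n+\frac32-\frac1{4n}+\epsilon},\label{abs1}\\
\sum_{q\leq R^3}\ \sum_{\substack{|\bm m|\leq R\\F(\bm m)\neq0}}q^{-\frac12}b(q,\bm m)^{\frac18}T_q^*(\bm m)&\ll R^{n+\frac32+\epsilon}.\label{abs2}
\end{align}
\end{lem}
\begin{proof}
Write $q=rl$ with $r$ cube-free, $l$ cube-full and $(r,l)=1$.

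In \eqref{abs1} the sum over $r$ is $O(R^{3+\epsilon}/l)$ by \eqref{cubefree}. Lemmas \ref{cover} and \ref{box} with $L=l^{1/3}$ give
$$\sum_{\substack{|\bm m|\leq R\\F(\bm m)=0}}l^{-\frac12}T_l^*(\bm m)\ll l^{\frac23}R^{n-\frac32-\frac1{4n}+\epsilon}.$$
The sum of $l^{-1/3}$ over cube-full $l\leq R^3$ is $O(R^\epsilon)$, and \eqref{abs1} follows.

In \eqref{abs2} we have $b(q,\bm m)\leq l\,b(r,\bm m)$, and $b(r,\bm m)$ divides the nonzero integer $F(\bm m)^2$. By \eqref{cubefree} and the divisor bound, the sum over $r$ is
$$\ll R^\epsilon\sum_{b|F(\bm m)^2}b^{\frac58}\sum_{\substack{r\leq R^3/l\\b|r}}r^{-\frac12}\ll R^{\frac32+\epsilon}l^{-\frac12}.$$
By Lemma \ref{box} with $L=2R$, the sum of $l^{-1/2}T_l^*(\bm m)$ over $|\bm m|\leq R$ is $O(R^{n+\epsilon})$. It remains to sum $l^{1/8-1/2}$ over cube-full $l$, and this converges because $\frac38>\frac13$.
\end{proof}

The second lemma combines orthogonality with the bound for the integral.

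\begin{lem}\label{bilinear}
Let $q_2\geq X^{5/4}$ and $1\leq P\leq X^{1/10}$, and put $\rho=Pq_2/N$. If $|c_d|\leq1$ and $(u_d,d)=1$, then
$$\sum_{\bm m\in\Z^n}\Bigl|\sum_{P/2<d\leq P}c_dT_d(u_d\bm m)K_{dq_2}(\bm m)\Bigr|\ll P^{\frac34}X^{-\frac n4}\rho^{-\frac12}(1+\rho)^{-A}.$$
\end{lem}
\begin{proof}
Let $\Phi(\bm m)=(1+\bm m.\bm m/X)^n$. Put $W_d=c_d\Phi K_{dq_2}$ for $P/2<d\leq P$ and $W_d=0$ otherwise. By \eqref{Kdef}, $K_q$ is a Schwartz function of $\bm m\in\R^n$ whose Fourier transform is supported in $|\bm\xi|\ll X/q$. Multiplication by a polynomial does not enlarge this support. Since $X/q_2\leq X^{-1/4}$ and $P^{-2}\geq X^{-1/5}$, Lemma \ref{orth} applies for large $X$. By Lemma \ref{integral} and $dq_2\geq X$,
$$\sum_{\bm m}|W_d(\bm m)|^2\ll\frac{X^{1-n}}{Pq_2(1+\rho)^A}\sum_{\bm m}(1+|\bm m|)^{1-n}\Bigl(1+\frac{|\bm m|}{X^{1/2}}\Bigr)^{-A}\ll\frac{X^{-n}}{\rho(1+\rho)^A}.$$
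The lemma follows from Cauchy's inequality, as $\sum_{\bm m}\Phi(\bm m)^{-2}\ll X^{n/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}
Put
$$Z=X^{\frac1{40n}},\qquad z=Z^{\frac1{8n}}.$$
Given $q=p_1^{j_1}p_2^{j_2}\cdots$ with $p_1<p_2<\cdots$, let $q_1$ be the longest initial product $p_1^{j_1}\cdots p_i^{j_i}$, possibly empty, that does not exceed $Z^2$. Put $q_2=q/q_1$. We write \eqref{poisson} as
\begin{align}\label{split}
\Upsilon(X)=X^{n-\frac32}(\Upsilon_1+\Upsilon_2+\Upsilon_3+\Upsilon_4)+O(1),
\end{align}
where the four parts contain the terms with
\begin{align*}
\Upsilon_1&:\ \bm m=\bm0,&\Upsilon_2&:\ \bm m\neq\bm0,\ F(\bm m)=0,\\
\Upsilon_3&:\ F(\bm m)\neq0,\ b(q_2,\bm m)>z,&\Upsilon_4&:\ F(\bm m)\neq0,\ b(q_2,\bm m)\leq z.
\end{align*}

\subsection{$\Upsilon_2$ and $\Upsilon_3$}
Group the terms by the condition $U\leq q+X|\bm m|<2U$, where $U=X,2X,4X,\ldots$. With $R=2U^{1/3}(1+U/N)^{2/3}$ we have $q\leq R^3$ and $|\bm m|\leq2U/X\leq R$. The assumption $n\geq6$ says that $\frac{n-1}2\geq\frac13(n+\frac32)$, so Lemma \ref{integral} gives
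$$K_q(\bm m)\ll q^{-\frac12}R^{-n-\frac32}(1+U/N)^{-1}.$$
In $\Upsilon_3$ we also have $1\leq z^{-1/8}b(q,\bm m)^{1/8}$. Apply Lemma \ref{absolute} and sum over $U$, noting that $R\geq X^{1/3}$. The result is
\begin{align}\label{up23}
\Upsilon_2\ll X^{-\frac1{12n}+\epsilon},\qquad\Upsilon_3\ll X^\epsilon z^{-\frac18}.
\end{align}

\subsection{$\Upsilon_4$}
Let $\mathcal M(q_2)$ be the set of $\bm m$ with $F(\bm m)\neq0$ and $b(q_2,\bm m)\leq z$. Using \eqref{TS} for the factor $b(q_2,\bm m)$ of $q_2$ and Lemma \ref{prime}(ii) for the rest, we have
\begin{align}\label{Tq2}
T^*_{q_2}(\bm m)\ll z^nq_2^\epsilon=Z^{\frac18}q_2^\epsilon\qquad(\bm m\in\mathcal M(q_2)).
\end{align}
Also $T^*_{q_1}(\bm m)\ll Z^{n+1}$ by \eqref{TS}, and $\sum_{\bm m\neq\bm0}|K_q(\bm m)|\ll q^{-1/2}X^{(3-n)/4}$ by Lemma \ref{integral}. So the terms with $q_2<X^{5/4}$ contribute
$$\ll Z^{n+2}X^{-\frac34}\sum_{q\leq Z^2X^{5/4}}q^{-\frac12}\ll Z^{n+3}X^{-\frac18}\ll X^{-\frac1{16}}.$$

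Now fix $q_2\geq X^{5/4}$. It is odd in every term of $\Upsilon_4$. Otherwise the power of $2$ in $q_2$ would exceed $Z^2$, and it would divide $b(q_2,\bm m)$ because $F(\bm m)$ is even. Let $P<2Z^2$ be one of $1,2,4,\ldots$. By \eqref{crt} and \eqref{sign}, the terms with this $q_2$ and with $P/2<q_1\leq P$ add up to
$$\sum_{\bm m\in\mathcal M(q_2)}T_{q_2}(\bm m)\sum_{q_1}\legendre{q_1}{q_2}T_{q_1}(\overline{q_2}\bm m)K_{q_1q_2}(\bm m).$$
The set over which $q_1$ runs depends on $P$ and $q_2$ but not on $\bm m$. By Lemma \ref{bilinear}, with $\rho=Pq_2/N$, the expression is
\begin{align}\label{key}
\ll P^{\frac34}X^{-\frac n4}\rho^{-\frac12}(1+\rho)^{-A}\sup_{\bm m\in\mathcal M(q_2)}|T_{q_2}(\bm m)|.
\end{align}

If $P>Z$, we use \eqref{Tq2} and sum over all $q_2$. This gives $O(X^{\frac{6-n}4+\epsilon}Z^{\frac18}P^{-\frac14})$, and the sum over these $P$ is $O(X^\epsilon Z^{-1/8})$.

Suppose that $P\leq Z$. Let $p$ be the least prime factor of $q_2$, and let $p^j\,\|\,q_2$. The maximality of $q_1$ gives $p^j>Z^2/q_1\geq Z>z$. Hence $p\nmid F(\bm m)$ for $\bm m\in\mathcal M(q_2)$, and by Lemma \ref{prime}(ii) only the case $j=1$ contributes. Then every prime factor of $q_2$ exceeds $Z$, so that $b(q_2,\bm m)=1$ and
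$$|T_{q_2}(\bm m)|\leq A_1^{\log q_2/\log Z}=q_2^{O(1/\log X)}\ll1+\rho.$$
By (Q4), each interval $[Y,2Y)$ with $Y\geq X^{5/4}$ contains $O(Y/\log X)$ such $q_2$. Summing over dyadic $Y$, we find
$$\sum_{q_2}\rho^{-\frac12}(1+\rho)^{1-A}\ll\frac N{P\log X}.$$
Thus \eqref{key} contributes $O(X^{\frac{6-n}4}P^{-\frac14}/\log X)$, and the sum over $P$ converges. Altogether
\begin{align}\label{up4}
\Upsilon_4\ll\frac{X^{\frac{6-n}4}}{\log X}+X^\epsilon Z^{-\frac18}+X^{-\frac1{16}}.
\end{align}

\subsection{$\Upsilon_1$, the Singular Series, and Conclusion}
By \eqref{Tdef}, the singular series of \eqref{goal} is
$$\mathfrak S=\sum_{q\geq1}q^{-n-1}\sums_{a(q)}\ \sum_{\bm x,y\,(q)}e_q(a(C(\bm x)-y^2))=\sum_{q\geq1}q^{-\frac n2}T_q(\bm0).$$
If $l$ is the cube-full part of $q$, then \eqref{cubefree} and Lemma \ref{box} with $L=l^{1/3}$ give $T_q(\bm0)\ll q^{\frac12+\epsilon}l^{\frac n3}$. Hence
$$\sum_{Y\leq q<2Y}q^{-\frac n2}|T_q(\bm0)|\ll Y^{\frac{3-n}2+\epsilon}\sum_{\substack{l<2Y\\l\text{ cube-full}}}l^{\frac n3-1}\ll Y^{\frac{5-n}6+\epsilon}.$$
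So the series converges absolutely, even with an extra factor $q^{1/12}$. Lemma \ref{integral} gives $I_{q/N}(\bm0)=\mathcal J+O((q/N)^{1/12})$ for all $q$, and therefore
\begin{align}\label{up1}
\Upsilon_1=\mathcal J\mathfrak S+O(N^{-\frac1{12}}).
\end{align}

By \eqref{crt}, $\mathfrak S$ is an absolutely convergent product of the local factors
$$\sum_{j\geq0}p^{-\frac{jn}2}T_{p^j}(\bm0)=\lim_{j\to\infty}p^{-jn}\sum_{\bm x(p^j)}\kappa_{p^j}(C(\bm x)).$$
Each factor is at least the measure of the set of $\bm x\in\Z_p^n$ for which $C(\bm x)$ is a nonzero square. This set is open. It contains $C(\bm x_0)\bm x_0$ for any $\bm x_0\in\Z^n$ with $C(\bm x_0)\neq0$, since $C$ takes the value $C(\bm x_0)^4$ there. Every factor is therefore positive, and so $\mathfrak S>0$. We saw in section \ref{secprep} that $\mathcal J>0$.

Inserting \eqref{up23}, \eqref{up4} and \eqref{up1} into \eqref{split}, we obtain, for some $\delta>0$,
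$$\Upsilon(X)=X^{n-\frac32}\Bigl(\mathcal J\mathfrak S+O\Bigl(\frac{X^{\frac{6-n}4}}{\log X}+X^{-\delta}\Bigr)\Bigr),$$
and Theorem \ref{main} follows.\qed

\end{document}
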